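# The unrestricted Hartree–Fock phase diagram of the Hubbard model at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier, Langmann and Lenells found the phase boundaries of the two-dimensional Hubbard model in three asymptotic sectors, for Hartree–Fock theory restricted to paramagnetic, ferromagnetic and Néel states. At strong coupling we remove this restriction. For $d=1,2$, all large $U$ and all chemical potentials, the minimal energy density over *all* quasi-free states is exactly that of the Néel state or of the saturated ferromagnet. For $d\ge3$ the same holds outside a low-density window of optimal order. In the mixed region every ground state separates into these two phases. We also prove a conjecture of Bach, Lieb and Travaglia, with some exceptions in finite volume, and show that the restricted theory is not exact near $U=4\pi$.

## 1. Results

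### 1.1 Setting

For a finite set $\Lambda\subset\mathbb Z^d$ let
$$H=-\sum_{|x-y|=1,\ \sigma}c^\dagger_{x\sigma}c_{y\sigma}+U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12)-\mu\sum_x(n_{x\uparrow}+n_{x\downarrow}-1).$$
Let $\mathcal D(\Lambda)$ be the set of operators $0\le\gamma\le 1_\Lambda$ on $\ell^2(\mathbb Z^d;\mathbb C^2)$. Write $\gamma_{xy}$ for the $2\times2$ blocks of $\gamma$, and $\gamma_x=\gamma_{xx}=\frac12(n_x+m_x\cdot\vec\sigma)$. Thus $n_x$ is the density and $m_x\in\mathbb R^3$ the magnetization. Let $T$ and $K=T+2d$ be the Fourier multipliers $\varepsilon(k)=-2\sum_j\cos k_j$ and $\omega=\varepsilon+2d$.

By Wick's theorem, a quasi-free state with one-body density matrix $\gamma$ has energy
$$\mathcal E_\mu(\gamma)=\operatorname{Tr}T\gamma+U\sum_{x\in\Lambda}\det(\gamma_x-\tfrac12)-\mu\sum_{x\in\Lambda}(n_x-1)$$
plus a nonnegative pairing term. Every $\gamma\in\mathcal D(\Lambda)$ comes from a quasi-free state without pairing. The unrestricted Hartree–Fock energy density is therefore
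$$f(U,\mu)=\lim_{L\to\infty}L^{-d}\min_{\mathcal D(\Lambda_L)}\mathcal E_\mu,\qquad \Lambda_L=\{1,\dots,L\}^d .$$
The limit exists by subadditivity, and periodic boundary conditions give the same value.

Let $\langle\cdot\rangle$ denote the average over $[-\pi,\pi]^d$, and put
$$\rho(z)=\langle 1(\omega<z)\rangle,\qquad p(z)=\langle(z-\omega)_+\rangle,\qquad \eta=|\mu|-\tfrac U2+2d .$$
Two trial states give $f\le\min\{f_{\rm F},f_{\rm AF}\}$.

* The **saturated ferromagnet** is $1(T<\mu+\frac U2)\otimes|{\uparrow}\rangle\langle{\uparrow}|$ for $\mu\le0$, and its particle–hole image for $\mu>0$. It has $|n_x-1|=\rho(\eta)$ and energy density $f_{\rm F}=-\frac U4-p(\eta)$. For $\eta\ge4d$ it is the empty or the full lattice.
* The **Néel state** is $1(T-\Delta(-1)^x\sigma_3<0)$, where $\Delta>0$ solves $\langle W^{-1}\rangle=2/U$ with $W=\sqrt{\varepsilon^2+\Delta^2}$. It has $n_x=1$, $|m_x|=m_*:=2\Delta/U$, and energy density $f_{\rm AF}=\Delta^2/U-\langle W\rangle=:-\frac U4-J$. For large $U$ we have $J=2d/U+O(U^{-3})$.

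Define $\eta_c,\mu_c,\nu_c$ by
$$p(\eta_c)=J,\qquad \mu_c=\tfrac U2-2d+\eta_c,\qquad \nu_c=\rho(\eta_c).$$
Then $\eta_c\asymp U^{-2/(d+2)}$.

### 1.2 Previous results

Charlier, Langmann and Lenells [1] take $d=2$ and compare only paramagnetic, ferromagnetic and Néel mean-field solutions. Their Theorem 2.1 covers large $U$ and $0\le\mu\le U/2-\delta$. It shows that the best of these three solutions changes from Néel to ferromagnetic at $\mu_{\rm I}(U)=\mu_c$, where the doping jumps from $0$ to $\nu_c\sim\sqrt{2/(\pi U)}$. They call $0<|\nu|<\nu_c$ a mixed phase, and expect that more exotic states have lower energy there. Their Theorems 2.2 and 2.3 treat $U\uparrow4\pi$ and $U\downarrow0$ within the same ansatz. The later paper [2], on the bilayer model, is rigorous at half filling and numerical away from it.

For the unrestricted theory, Bach, Lieb and Solovej [3] proved Néel order at half filling and ferromagnetism at $U=\infty$.

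Bach, Lieb and Travaglia [4] considered collinear states $\gamma=\gamma_\uparrow\oplus\gamma_\downarrow$ on large tori. For fixed $z=\mu+\frac U2+2d\in(0,4d)$ and $U\ge U_\#(z)$, they proved that the saturated ferromagnet is optimal among these states. They conjectured that collinearity can be dropped.

Néel–ferromagnet phase separation at large $U$ was predicted by Visscher [5]; see [6] for a restricted Hartree–Fock calculation in $d=1$. I know of no earlier proof in unrestricted Hartree–Fock theory.

### 1.3 New results

**Theorem 1 (exact phase diagram).** For every $d\ge1$ there are constants $U_0,C_0$ such that the following holds for $U\ge U_0$. If $d\le2$, let $\mu\in\mathbb R$ be arbitrary. If $d\ge3$, exclude those $\mu$ for which $0<1-\rho(\eta)<C_0U^{-d/(d-2)}$. Then for every finite $\Lambda\subset\mathbb Z^d$ and every $\gamma\in\mathcal D(\Lambda)$,
$$\mathcal E_\mu(\gamma)\ge|\Lambda|\min\{f_{\rm AF},f_{\rm F}\}.$$
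Hence $f=f_{\rm AF}$ for $|\mu|\le\mu_c$, and $f=f_{\rm F}$ for $|\mu|\ge\mu_c$.

There is no error term, so the curve $\mu_{\rm I}$ of [1] is the exact phase boundary of the unrestricted theory. The window for $d\ge3$ has optimal order. Indeed, at small density $n$ the paramagnetic Fermi sea saves kinetic energy $\asymp n^{1+2/d}$ relative to the ferromagnet and pays $Un^2/4$.

Fix $\nu\in(-1,1)$ and consider sequences $\gamma_L\in\mathcal D(\Lambda_L)$ with $L^{-d}\operatorname{Tr}\gamma_L\to1+\nu$. Let $e(\nu)$ be the infimum of $\liminf L^{-d}\mathcal E_0(\gamma_L)$ over them. Call such a sequence a *ground-state sequence* if $L^{-d}\mathcal E_0(\gamma_L)\to e(\nu)$. Minimizers at fixed particle number are examples.

**Theorem 2 (phase separation).** Let $U\ge U_0$. If $d\ge3$, assume $1-|\nu|\ge C_0U^{-d/(d-2)}$. Put $\nu_*=\max\{|\nu|,\nu_c\}$. For every ground-state sequence there are partitions $\Lambda_L=A\cup F$ such that $L^{-d}|F|\to|\nu|/\nu_*$, only $o(L^d)$ bonds join $A$ to $F$, and
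$$\sum_{x\in A}\big(|n_x-1|+\big||m_x|-m_*\big|\big)+\sum_{xy\subset A}|m_x+m_y|=o(L^d),$$
$$\sum_{x\in F}\big(|n_x-1-\nu_*\operatorname{sgn}\nu|+\big||m_x|-(1-\nu_*)\big|\big)+\sum_{xy\subset F}|m_x-m_y|=o(L^d).$$
Moreover $e(\nu)=f_{\rm AF}+\mu_c|\nu|$ for $|\nu|\le\nu_c$.

Here $xy$ denotes an unordered nearest-neighbour bond. So at strong coupling the mixed phase is a true two-phase mixture, contrary to the expectation in [1]. Stripes, spirals and polaron lattices of fixed period have strictly larger energy density.

Theorem 1 gives the conjecture of [4] in the thermodynamic limit, in every dimension. Its finite-volume form also holds when the Fermi surface is curved.

**Theorem 3.** Let $d\ge2$, $0<z<4d$ and $(d,z)\ne(2,4)$. There are $L_1(z),U_1(z)$ such that for $L\ge L_1$ and $U\ge U_1$, the minimizers of $\operatorname{Tr}(K-z)\gamma+U\sum_x\det\gamma_x$ over all $0\le\gamma\le1$ on $(\mathbb Z/L\mathbb Z)^d$ are exactly
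$$\gamma=\gamma_0\otimes|u\rangle\langle u|,\qquad |u|=1,\qquad 1(K<z)\le\gamma_0\le1(K\le z).$$

Section 6 gives counterexamples for $d=1$ and for $(d,z)=(2,4)$. Finally, the second boundary of [1] behaves differently from the first.

**Proposition 4.** Let $d=2$, and let $\mu_{\rm II}(U)$ be the ferromagnet–paramagnet boundary of [1, Theorem 2.2]. If $U<4\pi$ is close enough to $4\pi$, then $f(U,\mu_{\rm II}(U))$ is strictly below the restricted energy density.

All statements concern Hartree–Fock theory, not the true ground state of $H$. I do not compute $U_0$, and I do not decide whether the weak-coupling boundary of [1] is exact.

### 1.4 Conventions

Constants $c,C>0$ depend only on $d$ unless indicated. We write $\operatorname{tr}$ for the trace on $\mathbb C^2$ and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. The set of bonds of $\mathbb Z^d$ with exactly one endpoint in $D$ is $\partial D$.

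The map $\gamma\mapsto(-1)^x(1_\Lambda-\gamma)(-1)^x$ exchanges $\mathcal E_\mu$ and $\mathcal E_{-\mu}$, so we assume $\mu\le0$. Put $\lambda=\mu+\frac U2=2d-\eta$ and
$$\Omega(\gamma):=\mathcal E_\mu(\gamma)+\tfrac U4|\Lambda|=\operatorname{Tr}T\gamma+U\sum_{x\in\Lambda}\det\gamma_x+\lambda\sum_{x\in\Lambda}(1-n_x).$$
Since $\mathcal E_\mu(\gamma)$ is affine in $\mu$, Theorem 1 for $|\mu|<\mu_c$ follows from the cases $\mu=\pm\mu_c$. It therefore suffices to prove
$$\Omega(\gamma)\ge-p(\eta)|\Lambda|\qquad\text{for admissible }\eta\ge\eta_c.\tag{1}$$

We use two elementary facts. First, $|\nabla\omega|^2\le4\omega$. Second, $\rho(z)/z^{d/2}$ extends to a positive continuous function on $[0,\infty)$.

## 2. Stability of a polarized Fermi sea

A *spin field* on a finite set $D$ is a projection $P=\bigoplus_xP_x$, where $P_x=|u_x\rangle\langle u_x|$ has rank one for $x\in D$ and $P_x=0$ otherwise. Put $Q=1-P$ and $s_{xy}=1-\operatorname{tr}P_xP_y$.

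The kinetic energy of a bond is
$$\tau_{xy}(\gamma)=\sum_v\|\gamma^{1/2}((\delta_x-\delta_y)\otimes v)\|^2,$$
where $v$ runs over an orthonormal basis of $\mathbb C^2$. Thus $\operatorname{Tr}K\gamma=\sum_{xy}\tau_{xy}(\gamma)$. If $\gamma\le P$, keeping only $v\in\operatorname{ran}Q_x$ gives
$$\tau_{xy}(\gamma)\ge\operatorname{tr}Q_x\gamma_y=s_{xy}\operatorname{tr}\gamma_y.\tag{2}$$

The next lemma is a Berezin–Li–Yau inequality [7] with a remainder that controls the spin field. It plays the role that the boundary estimate of Freericks, Lieb and Ueltschi [8] plays in [4]. The relative energy $R$ and the spectral splitting in (ii) are in the spirit of [9].

**Lemma 5.** Fix $z_1<4d$, on which the constants may depend. Let $0<z\le z_1$, $\rho=\rho(z)$, and $\xi=K-z=\xi_+-\xi_-$. Let $P$ be a spin field on $D$, let $\gamma\in\mathcal D(D)$, and put
$$R=\operatorname{Tr}\xi_+\gamma+\operatorname{Tr}\xi_-P(1-\gamma)P\ge0 .$$

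(i) With $\hat P(q)=\sum_xe^{-iqx}P_x$, we have $\rho\,\big\langle\min\{|q|^2,z\}\,\|\hat P(q)\|_2^2\big\rangle\le CR$. Moreover, let $\phi$ be a Fourier multiplier with $|\phi|\le1$, supported in $\{\omega\le3z\}$, with Lipschitz constant $\ell z^{-1/2}$ for some $\ell\ge1$. Then $\|[\phi,P]\|_2^2\le C\ell^2R/z$.

(ii) With $a_x=\operatorname{tr}P_x\gamma_x$, for each $\delta>0$,
$$z\rho\ \#\{x\in D:|\sqrt{a_x}-\sqrt\rho|>\delta\sqrt\rho\}\le C_\delta R .$$

(iii) For every finite set $B$ of bonds, $\sum_{B}\tau_{xy}(\gamma)\le C(R+z\rho|B|)$.

(iv) If $\gamma\le P$, then $R=\operatorname{Tr}\xi\gamma+p(z)|D|$ and $\sum_{xy}s_{xy}(\operatorname{tr}\gamma_x+\operatorname{tr}\gamma_y)\le CR$.

*Proof.* (i) The kernel of $P$ in momentum space is $\hat P(k-k')$. Write $P=\gamma P+(1-\gamma)P$ and note that
$$\|\xi_+^{1/2}\gamma P\|_2^2+\|(1-\gamma)P\xi_-^{1/2}\|_2^2\le R .$$
Integrating the squared kernel of $P$ against $\min\{\xi_+(k),\xi_-(k')\}$ therefore gives
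$$\big\langle w(q)\|\hat P(q)\|_2^2\big\rangle\le2R,\qquad w(q):=\big\langle\min\{\xi_+(\cdot+q),\xi_-\}\big\rangle .$$
The first assertion follows once we show
$$w(q)\ge c\rho\min\{|q|^2,z\}.\tag{3}$$

For real $s,t$ we have $s_-+t_--(s+t)_-=\min\{s_+,t_-\}+\min\{t_+,s_-\}$. Take $s,t=\xi(k\pm q/2)$ and average over $k$. This gives
$$w(q)=p(z)-\Big\langle\Big(z-2d+2\sum_jy_j\cos k_j\Big)_+\Big\rangle,\qquad y_j=\cos\tfrac{q_j}2 .$$
The last average is convex and even in each $y_j$, hence nondecreasing on $[0,1]$. Assume $|q_1|=\max_j|q_j|$. Then $w(q)\ge\Psi(1)-\Psi(y_1)$, where
$$\Psi(y)=\langle(z-\omega_y)_+\rangle,\qquad\omega_y=\omega+2(1-y)\cos k_1 .$$
The derivative $\Psi'(y)=2\langle\cos k_1\,1(\omega_y<z)\rangle$ is jointly continuous in $y>0$ and $z$. Also $\Psi'(1)=-d^{-1}\langle\varepsilon1(\omega<z)\rangle>0$. By compactness, $\Psi'\ge c$ on $[1-c,1]$ if $\frac12\le z\le z_1$.

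If $z\le\frac12$ and $1-\frac z4\le y\le1$, then
$$\{\omega<z/2\}\subset\{\omega_y<z\}\subset\{\cos k_1>\tfrac12\},$$
so $\Psi'(y)\ge\rho(z/2)\ge c\rho$. Since $1-y_1\ge c|q|^2$, (3) follows in both cases.

Finally, $\|[\phi,P]\|_2^2$ is the average over $q$ of $\|\hat P(q)\|_2^2\,\langle|\phi(\cdot+q)-\phi|^2\rangle$. The second factor is at most $2\rho(3z)\min\{4,\ell^2|q|^2/z\}$, which gives the commutator bound.

(ii) Let $0<t<\frac12$, and put $\phi=\min\{1,\xi_-/(tz)\}$, $\Pi=1(K<(1+t)z)$ and $\rho_\pm=\rho((1\pm t)z)$. For $e_x=\delta_x\otimes u_x$ define
$$\alpha_x=\|\gamma^{1/2}(1-\Pi)e_x\|,\qquad\beta_x=\|(1-\gamma)^{1/2}\phi e_x\| .$$
Then $\sum\alpha_x^2\le R/(tz)$. By (i),
$$\sum\beta_x^2\le2\operatorname{Tr}\phi^2P(1-\gamma)P+2\|Q\phi P\|_2^2\le C_tR/z .$$
The number $\kappa_x=\|\gamma^{1/2}\Pi e_x\|$ satisfies $|\sqrt{a_x}-\kappa_x|\le\alpha_x$ and $\kappa_x\le\sqrt{\rho_+}$. Inserting $1=\gamma+(1-\gamma)$ gives
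$$\rho_-\le(\Pi e_x,\phi e_x)\le\sqrt{\rho_+}\,(\kappa_x+\beta_x).$$
Hence
$$\rho_-/\sqrt{\rho_+}-\alpha_x-\beta_x\le\sqrt{a_x}\le\sqrt{\rho_+}+\alpha_x .$$
Choose $t$, independently of $z$, so that $\rho_-/\sqrt{\rho_+}$ and $\sqrt{\rho_+}$ lie within $\delta\sqrt\rho/2$ of $\sqrt\rho$. Every site counted in (ii) then has $\alpha_x+\beta_x>\delta\sqrt\rho/2$, and (ii) follows.

(iii) Let $\chi=\min\{1,(3-K/z)_+\}$, and let $\nabla$ be a unit translation minus the identity. Its symbol satisfies $|\nabla|^2\le\omega$. Hence
$$\|\gamma^{1/2}(1-\chi)\nabla\|_2^2\le2\operatorname{Tr}\xi_+\gamma\le2R,\qquad\|\chi\nabla\delta_x\|^2\le3z\rho(3z).$$
Splitting $\nabla=(1-\chi)\nabla+\chi\nabla$ in the definition of $\tau_{xy}$ gives (iii).

(iv) The identity follows from $\operatorname{Tr}\xi_-P=p(z)|D|$. Let $\nabla$ correspond to translation by the unit vector $e$. Since $\gamma^{1/2}=\gamma^{1/2}P$,
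$$\sum_x\operatorname{tr}Q_x\gamma_{x+e}=\|\gamma^{1/2}\nabla Q\|_2^2\le4R+2\|P\chi\nabla Q\|_2^2\le CR .$$
The last step is (i) with $\phi=\chi\nabla/\sqrt{3z}$. Now sum over $e$. ∎

## 3. Away from half filling

For $\gamma\in\mathcal D(\Lambda)$ write $\gamma_x=a_xP_x+b_xQ_x$, where $a_x\ge b_x$ and $P$ is a spin field on $\Lambda$. Then $\det\gamma_x=a_xb_x$.

**Lemma 6.** Fix $z_1<4d$. There is $C_2=C_2(d,z_1)$ such that, if $0<z\le z_1$ and $U\rho(z)\ge C_2z$, then
$$\operatorname{Tr}(K-z)\gamma+U\sum_x\det\gamma_x+p(z)|\Lambda|\ \ge\ \frac R4+\frac U2\sum_xa_xb_x,\tag{4}$$
with $R$ as in Lemma 5.

*Proof.* We have
$$\operatorname{Tr}\xi\gamma+p(z)|\Lambda|=R-2\operatorname{Re}\operatorname{Tr}(Q\xi_-P\,\gamma Q)-\operatorname{Tr}\xi_-Q\gamma Q .$$
Here $0\le\xi_-\le z$ and $\|\gamma Q\|_2^2\le\operatorname{Tr}Q\gamma Q=\sum b_x$. Lemma 5(i) with $\phi=\xi_-/z$ gives $\|Q\xi_-P\|_2^2\le CzR$. So the left side of (4) is at least
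$$\frac R2+\frac U2\sum a_xb_x+\sum\Big(\frac U2a_x-C_1z\Big)b_x .$$
If $C_2\ge8C_1$, the terms of the last sum with $a_x\ge\rho/4$ are nonnegative. Each other term is at least $\frac U2b_x^2-C_1zb_x\ge-C_1^2z^2/(2U)$. By Lemma 5(ii) there are at most $CR/(z\rho)$ such terms. Their sum is at least $-CRz/(U\rho)$, which is at least $-R/4$ if $C_2$ is large. ∎

Take $z=4d-\eta$. Then $\rho(z)=1-\rho(\eta)$ and $p(z)=p(\eta)+\lambda$, so the left side of (4) equals $\Omega(\gamma)+p(\eta)|\Lambda|$. For $z\le0$ it is trivially nonnegative.

For $d\le2$, the condition $U\rho(z)\ge C_2z$ holds for all $z\in(0,z_1]$ once $U$ is large. For $d\ge3$ it holds when $\rho(z)\ge C_0U^{-d/(d-2)}$. This proves (1) for $\eta\ge\eta_0$, for any fixed $\eta_0>0$.

## 4. Near half filling

It remains to treat $\eta_c\le\eta\le\eta_0$, where $\eta_0\le\frac1{10}$ will be chosen below. We write the state as a half-filled state minus a gas of holes, and bound the two parts separately.

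### 4.1 Reduction to regular states

Put $h_x=1-a_x$. Call $\gamma$ *regular* if $h_x\le\frac25$ and $b_x\le(50d/U)^2$ for all $x\in\Lambda$.

**Lemma 7.** For large $U$ and every $\gamma\in\mathcal D(\Lambda)$ there is a regular $\gamma'\in\mathcal D(\Lambda)$ with
$$\Omega(\gamma)\ge\Omega(\gamma')+U^{-1}\#\{x:\gamma'_x\ne\gamma_x\}.$$

*Proof.* Fix a site $x$ and drop it from the notation. Let $e,e'$ be the unit vectors at $x$ belonging to the eigenvalues $a,b$. For $0\le t\le1$ put
$$V=1-(1-t)|e\rangle\langle e|-|e'\rangle\langle e'|,\qquad\tilde\gamma=V\gamma V+(1-t^2)|e\rangle\langle e| .$$
Then $\tilde\gamma\in\mathcal D(\Lambda)$ and $\tilde\gamma_x=(1-t^2h)P_x$. The other diagonal blocks are unchanged.

Since $Te\perp e$, $\|Te\|^2=2d$ and $\|\gamma e-ae\|^2\le a-a^2$, we have $|(Te,\gamma e)|\le\sqrt{2dh(1-h)}$. Likewise $|(Te',\gamma e')|\le\sqrt{2db}$. Hence
$$\Omega(\tilde\gamma)-\Omega(\gamma)\le-(1-t)\Big[\lambda(1+t)h-2\sqrt{2dh(1-h)}\Big]+\big(5d\sqrt b-Uab\big).$$

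If $h>\frac25$, take $t=0.9$. Since $\lambda\ge2d-0.1$, the first term is at most $-\frac h{10}(1.9\lambda-2\sqrt{3d})\le-\frac1{200}$. The second is at most $5d\sqrt b-Ub^2\le CU^{-1/3}$.

If $h\le\frac25$ and $b>(50d/U)^2$, take $t=1$. The change is then at most $-Ub/2$.

So at any irregular site we can lower $\Omega$ by at least $1/U$. Since $\Omega$ is bounded below, repeating this step terminates. ∎

### 4.2 Filling the holes

**Lemma 8.** Let $\gamma\in\mathcal D(\Lambda)$ and let $P$ be a spin field on $\Lambda$. There is $\Gamma$ with $0\le\Gamma\le P$, $\gamma+\Gamma\in\mathcal D(\Lambda)$ and $\operatorname{Tr}\Gamma=(|\Lambda|-\operatorname{Tr}\gamma)_+$.

*Proof.* Write $\gamma=\sum t_j\gamma^{(j)}$ as a convex combination of projections in $\mathcal D(\Lambda)$. The projection $\Gamma^{(j)}$ onto $\operatorname{ran}P\cap\ker\gamma^{(j)}$ has rank at least $|\Lambda|-\operatorname{Tr}\gamma^{(j)}$. Multiply $\sum t_j\Gamma^{(j)}$ by a suitable number in $[0,1]$. ∎

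For a finite set $A$ and $\gamma\in\mathcal D(A)$, let $S_A(\gamma)$ be the functional $\Omega$ at $\mu=0$:
$$S_A(\gamma)=\operatorname{Tr}T\gamma+\frac U4\sum_{x\in A}\big[1+(n_x-1)^2-|m_x|^2\big].$$

Apply Lemma 8 with $P$ as in Section 3. Put $g_x=\operatorname{tr}\Gamma_x$ and $\hat\gamma=\gamma+\Gamma$. Since $\Gamma_x=g_xP_x$, we have $\det\hat\gamma_x=\det\gamma_x+g_xb_x$. Using $\operatorname{Tr}\hat\gamma\ge|\Lambda|$ and $\lambda\le U/2$, we obtain
$$\Omega(\gamma)\ge S_\Lambda(\hat\gamma)-U\sum_xg_xb_x+\operatorname{Tr}(\lambda-T)\Gamma.\tag{5}$$

### 4.3 The half-filled part

We need the half-filling bound of [3] on arbitrary sets and with remainders. The concavity argument goes back to [3] and to Kennedy and Lieb [10].

**Lemma 9.** Let $U$ be large, $A$ finite and $\gamma\in\mathcal D(A)$. There is $Z\ge0$ such that
$$S_A(\gamma)\ge-J|A|+\frac U4\sum_{A}(n_x-1)^2+\frac1{16U}\sum_{xy\subset A}|m_x+m_y|^2+\frac Z4,\tag{6}$$
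$$\sum_A(|m_x|^2-m_*^2)^2\le C_U(Z+|\partial A|).\tag{7}$$

*Proof.* Let $T_A,W_A$ be the compressions to $\ell^2(A;\mathbb C^2)$ of $T$ and of the multiplier $W$. Put $Y=\frac U2\bigoplus_{x\in A}m_x\cdot\vec\sigma$. Since $T_A-Y$ is traceless,
$$S_A(\gamma)-\frac U4\sum_A\big[1+(n_x-1)^2+|m_x|^2\big]=\operatorname{Tr}(T_A-Y)\gamma\ge-\tfrac12\operatorname{Tr}|T_A-Y| .$$

Put $M=T_A^2+Y^2$ and $X=T_AY+YT_A$. The operators $M\pm X=(T_A\pm Y)^2$ are conjugate under $(-1)^x$, and their spectrum lies in $[0,U^2]$. On that interval $t\mapsto\sqrt t+t^2/(8U^3)$ is concave. Concavity of the corresponding trace function gives
$$\operatorname{Tr}|T_A-Y|\le\operatorname{Tr}\sqrt M-\frac{\operatorname{Tr}X^2}{8U^3},\qquad\operatorname{Tr}X^2=U^2\sum_{xy\subset A}|m_x+m_y|^2 .$$

Define
$$Z=\|W_A^{-1/2}(\sqrt M-W_A)\|_2^2=\operatorname{Tr}MW_A^{-1}+\operatorname{Tr}W_A-2\operatorname{Tr}\sqrt M .$$
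For every $\psi\in\ell^2(\mathbb Z^d;\mathbb C^2)$,
$$(1_A\psi,W_A^{-1}1_A\psi)=\sup_{\operatorname{supp}\varphi\subset A}\big[2\operatorname{Re}(\varphi,\psi)-(\varphi,W\varphi)\big]\le(\psi,W^{-1}\psi).$$
Apply this to the vectors $T\delta_x\otimes v$ and $\delta_x\otimes v$, and use $\langle W^{-1}\rangle=2/U$. We get
$$\operatorname{Tr}MW_A^{-1}\le2|A|\big(\langle W\rangle-2\Delta^2/U\big)+U\sum_A|m_x|^2 .$$
Since $\operatorname{Tr}W_A=2|A|\langle W\rangle$, it follows that $2\operatorname{Tr}\sqrt M+Z\le-4|A|f_{\rm AF}+U\sum|m_x|^2$. Combining these estimates proves (6).

For (7), note that $\|M-W_A^2\|_2^2\le C_UZ$. The diagonal entries of $M-W_A^2$ at $x$ are $\frac{U^2}4(|m_x|^2-m_*^2)+o_x$, where
$$o_x=\sum_{y\notin A}\big(|W(x,y)|^2-|T(x,y)|^2\big)$$
and $W(x,y),T(x,y)$ are the scalar kernels. These kernels decay exponentially, and $\#\{x\in A:x+j\notin A\}\le|j|_1|\partial A|$. Hence $\sum o_x^2\le C_U|\partial A|$, and (7) follows. ∎

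### 4.4 The holes

The next lemma shows that the holes gain the energy $p(\eta)$ only where their density is appreciable. Splitting the lattice by density is an idea from [4]. Here the localization error must be controlled uniformly as $\eta\to0$.

**Lemma 10.** There is $\kappa_0>0$ with the following property. Let $0<\eta\le1$, $\rho=\rho(\eta)$ and $0<\theta\le\kappa_0\rho$. Let $P$ be a spin field on $\Lambda$, let $0\le\Gamma\le P$, and put
$$g_x=\operatorname{tr}\Gamma_x,\qquad F=\{x:g_x>\theta\},\qquad A=\Lambda\setminus F,\qquad\mathcal T=\sum_{xy\subset\mathbb Z^d}s_{xy}(g_x+g_y).$$
Then there is $R'\ge0$ such that
$$\operatorname{Tr}(K-\eta)\Gamma\ge-p(\eta)|F|-\eta\sum_Ag_x+c\,\mathcal T+\tfrac12R',\tag{8}$$
and, for every $\delta>0$,
$$\eta\rho\,|\partial F|\le CR',\qquad\eta\rho\ \#\{x\in F:|\sqrt{g_x}-\sqrt\rho|>\delta\sqrt\rho\}\le C_\delta R'.\tag{9}$$

*Proof.* Put $\beta=2\sqrt{\theta/\rho}\le\beta_0:=2\sqrt{\kappa_0}<1$, and
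$$\varphi(u)=\min\Big\{u,\frac{(u-\sqrt\theta)_+}{1-\beta}\Big\}.$$
This function vanishes on $[0,\sqrt\theta]$ and equals $u$ for $u\ge\sqrt\rho/2$. It has Lipschitz constant $(1-\beta)^{-1}$, and $0\le u-\varphi(u)\le\sqrt\theta$.

Let $\chi_x=\varphi(\sqrt{g_x})/\sqrt{g_x}$ on $F$ and $\chi_x=0$ elsewhere. Put $\Gamma'=\chi\Gamma\chi\le1_FP$. We apply Lemma 5 to $\Gamma'$ and $1_FP$, with $z=\eta$ and $z_1=1$. The relative energy is
$$R'=\operatorname{Tr}(K-\eta)\Gamma'+p(\eta)|F| .$$

Split $F$ into $G=\{g_x\ge\rho/4\}$ and $I=F\setminus G$. Note that $\chi=1$ on $G$. By Lemma 5(ii), $\eta\rho|I|\le CR'$, and the second bound in (9) holds. By Lemma 5(iv), at most $CR'/\rho$ bonds join $G$ to the complement of $F$.

Let $B\supset\partial F$ be the set of bonds that meet $F$ and are not contained in $G$. The last two estimates and Lemma 5(iii) give
$$\eta\rho|B|\le CR',\qquad\sum_B\tau_{xy}(\Gamma')\le CR'.\tag{10}$$
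This proves the rest of (9).

Next write
$$\tau_{xy}(\Gamma)=(\sqrt{g_x}-\sqrt{g_y})^2+2\big(\sqrt{g_xg_y}-\operatorname{Re}\operatorname{tr}\Gamma_{xy}\big).$$
Both terms are nonnegative. Passing to $\Gamma'$ multiplies the first by at most $(1-\beta_0)^{-2}$, and the second by $\chi_x\chi_y\le1$. Use this for the part $(1-\beta_0)\tau_{xy}(\Gamma)$, and (2) for the part $\beta_0\tau_{xy}(\Gamma)$. The result is
$$\tau_{xy}(\Gamma)\ge(1-3\beta_0)\tau_{xy}(\Gamma')+\tfrac{\beta_0}2s_{xy}(g_x+g_y).$$

We use this inequality on the bonds not contained in $G$. Among them, $\tau_{xy}(\Gamma')$ vanishes outside $B$. On bonds contained in $G$ we have $\tau_{xy}(\Gamma)=\tau_{xy}(\Gamma')$, and by Lemma 5(iv) these bonds contribute at most $CR'$ to $\mathcal T$. Finally,
$$\eta\operatorname{Tr}(\Gamma-\Gamma')\le\eta\sum_Ag_x+\eta\sqrt{\theta\rho}\,|I|\le\eta\sum_Ag_x+C\beta_0R'.$$
Together with (10), this gives
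$$\operatorname{Tr}(K-\eta)\Gamma\ge-p(\eta)|F|-\eta\sum_Ag_x+\tfrac{\beta_0}2\mathcal T+(1-C\beta_0)R',$$
where $C$ does not depend on $\beta_0$. Choose $\kappa_0$ so that $C\beta_0\le\frac12$. ∎

Conjugation by $(-1)^x$ fixes $P$ and $g$, and turns $\lambda-T$ into $K-\eta$. So Lemma 10 also applies to the term $\operatorname{Tr}(\lambda-T)\Gamma$ in (5).

## 5. Proofs of Theorems 1 and 2

### 5.1 Proof of Theorem 1

Let $\eta_c\le\eta\le\eta_0$. By Lemma 7 we may assume that $\gamma$ is regular. We choose a small $\kappa\le\kappa_0$ first, then $\eta_0$, and then $U_0$.

Since $\eta\rho(\eta)\ge p(\eta)\ge J\ge1/U$, Lemma 10 applies with
$$\theta=\frac\kappa{U\eta}.$$
It gives sets $A,F$, and (9) implies $|\partial F|\le CUR'$.

**Step 1: the half-filled energy.** Hats refer to $\hat\gamma$. Put $\hat h_x=h_x-g_x\ge0$ and $r_x=\hat h_x+b_x$. Then
$$\hat\gamma_x=(1-\hat h_x)P_x+b_xQ_x,\qquad\hat n_x-1=b_x-\hat h_x,\qquad|\hat m_x|=1-r_x\ge\tfrac12 .$$
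The on-site term of $S_\Lambda(\hat\gamma)-U\sum g_xb_x$ at $x$ equals $U(r_x/2-h_xb_x)$, which is at least $Ur_x/10$. We use this bound on $F$. On $A$ we use $Ug_xb_x\le Cg_x/U\le\eta g_x$, which holds because $U\eta_c\to\infty$. Thus
$$S_\Lambda(\hat\gamma)-U\sum g_xb_x\ge S_A(1_A\hat\gamma1_A)+\frac U{10}\sum_Fr_x-\eta\sum_Ag_x-2{\sum}'\,|\operatorname{tr}\hat\gamma_{xy}|,\tag{11}$$
where $\sum'$ runs over the bonds in $\Lambda$ that meet $F$.

Label such a bond so that $y\in F$. Expand $\operatorname{tr}\hat\gamma_{xy}$ in the eigenbases $u_x,v_x$ of $P_x$ and $u_y,v_y$ of $P_y$. We have $|(u_x,v_y)|=|(v_x,u_y)|=\sqrt{s_{xy}}$. Positivity of $\hat\gamma$ and of $1-\hat\gamma$ gives
$$|(u_x,\hat\gamma_{xy}v_y)|^2\le b_y,\qquad|(v_x,\hat\gamma_{xy}u_y)|^2\le\hat h_y,$$
$$|(u_x,\hat\gamma_{xy}u_y)|^2\le\hat h_x\hat h_y,\qquad|(v_x,\hat\gamma_{xy}v_y)|^2\le b_xb_y .$$
Therefore
$$2|\operatorname{tr}\hat\gamma_{xy}|\le2\sqrt{r_y}\,\big(\sqrt{2s_{xy}}+\sqrt{r_x}\big)\le\frac U{80d}r_y+\frac CU(s_{xy}+r_x).$$

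If $x\in F$, then $Cr_x/U\le Ur_x/(80d)$. If $x\in A$, then $r_x\le|\hat n_x-1|+2b_x$, so
$$\frac CUr_x\le\frac U{16d}(\hat n_x-1)^2+CU^{-3}.$$
The terms $CU^{-3}$ add up to at most $CU^{-3}|\partial F|\le CU^{-2}R'$. Also $g_x+g_y>\theta$ on every bond meeting $F$, so $U^{-1}\sum's_{xy}\le(\eta/\kappa)\mathcal T$.

Put $\mathcal N=\sum_{xy\subset A}|\hat m_x+\hat m_y|^2$. Combining (5), (6), (8) and (11) gives
$$\begin{aligned}\Omega(\gamma)+J|A|+p(\eta)|F|\ \ge\ &\Big(c-\frac{C\eta}\kappa\Big)\mathcal T+\Big(\frac12-\frac C{U^2}\Big)R'+\frac{\mathcal N}{16U}+\frac Z4\\&+\frac U8\sum_A(\hat n_x-1)^2+\frac U{20}\sum_Fr_x-2\eta\sum_Ag_x .\end{aligned}\tag{12}$$

**Step 2: the holes in $A$.** For $x\in A$ let $y=x+(1,0,\dots,0)$. There are two cases.

* If $s_{xy}\ge\frac12$, which includes the case $y\notin\Lambda$, then $g_x\le2s_{xy}(g_x+g_y)$.
* If $s_{xy}<\frac12$, then $\hat m_x\cdot\hat m_y\ge0$, so $|\hat m_x+\hat m_y|^2\ge\frac14$. The bond either lies in $A$ or belongs to $\partial F$. In this case we use $\eta g_x\le\eta\theta=\kappa/U$.

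Summing over $x\in A$,
$$3\eta\sum_Ag_x\le6\eta\mathcal T+\frac{3\kappa}U\big(4\mathcal N+|\partial F|\big)\le6\eta\mathcal T+\frac{12\kappa}U\mathcal N+C\kappa R'.$$

Insert this into (12). Choose $\kappa$ small, then $\eta_0$ small, and then $U_0$ large. We obtain, with some $c_U>0$,
$$\Omega(\gamma)+J|A|+p(\eta)|F|\ge c_U\Big[\mathcal T+R'+\mathcal N+Z+\sum_A\big((\hat n_x-1)^2+g_x\big)+\sum_Fr_x\Big].\tag{13}$$
Since $J\le p(\eta)$, this proves (1) for $\eta_c\le\eta\le\eta_0$. Section 3 covers $\eta\ge\eta_0$. ∎

### 5.2 Proof of Theorem 2

By symmetry assume $\nu\le0$. Choose $\mu\le0$ with $\rho(\eta)=\nu_*$, so that $\eta\ge\eta_c$.

Put the ferromagnet in a slab of volume fraction $|\nu|/\nu_*$, and the Néel state in the rest of $\Lambda_L$. This state has limiting doping $\nu$. It satisfies $L^{-d}\mathcal E_\mu\to f_{\rm F}$, because $f_{\rm AF}=f_{\rm F}$ whenever the fraction is less than $1$. By Theorem 1, $e(\nu)=f_{\rm F}+\mu\nu$, which is the stated formula when $|\nu|\le\nu_c$. It also follows that every ground-state sequence satisfies
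$$\Omega(\gamma_L)+p(\eta)L^d=o(L^d).$$

Suppose $\eta\le\eta_0$. By (1), Lemma 7 changes only $o(L^d)$ diagonal blocks, so we may assume that $\gamma_L$ is regular. Every term in the bracket of (13) is then $o(L^d)$. By (9), $|\partial F|=o(L^d)$, and hence $|\partial A|=o(L^d)$.

* On $A$ we have $\gamma_x=\hat\gamma_x-g_xP_x$. The claim for $A$ follows from (7) and (13).
* On $F$ we have $\gamma_x=(1-g_x)P_x+O(r_x)$. By (9), $\sum_F|g_x-\nu_*|=o(L^d)$. Also $\sum_{xy\subset F}s_{xy}\le\mathcal T/\theta=o(L^d)$. This gives the claim for $F$.

Counting particles now gives $L^{-d}|F|\,\nu_*\to|\nu|$.

Suppose $\eta>\eta_0$, and take $F=\Lambda_L$. By (4), both $R$ and $\sum b_x^2$ are $o(L^d)$. Lemma 5(ii) gives $\sum|a_x-(1-\nu_*)|=o(L^d)$. Lemma 5(i) gives $\sum_{xy}\|P_x-P_y\|_2^2=\langle\omega\|\hat P\|_2^2\rangle=o(L^d)$. These estimates imply the claim. ∎

### 5.3 Convergence of the expansions

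Remark 2.4 of [1] leaves open whether the expansions there converge. Those of $\mu_{\rm I}-U/2$ and $\nu_c$ do converge for large $U$.

Indeed, by the analytic implicit function theorem, $1/\Delta$ and $UJ$ are analytic in $1/U$ near $0$, and $UJ\to4$ for $d=2$. The substitution $2\sin(k_j/2)=\sqrt\eta\,u_j$ shows that $p(\eta)/\eta^2$ is analytic and nonzero at $0$. Solving $\sqrt{p(\eta_c)}=\sqrt J$ then shows that $\eta_c$ and $\nu_c=p'(\eta_c)$ are analytic in $U^{-1/2}$.

## 6. Proof of Theorem 3

On the torus, $\langle\cdot\rangle$ becomes the average over the dual lattice, and the corresponding densities converge to $\rho$ as $L\to\infty$. For fixed $z$ and large $L$, the proofs of Lemma 5(i), Lemma 5(ii) with $\delta=\frac12$, and Lemma 6 carry over unchanged, except for the proof of (3). We must show that the finite-volume function $w_L$ satisfies
$$w_L(q)\ge c_z|q|^2\quad\text{for all large }L\text{ and all dual lattice vectors }q.\tag{14}$$

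Given (14), inequality (4) shows that the listed states are minimizers, and that any minimizer has $R=0$ and $b_x\equiv0$. Then $P$ is constant by Lemma 5(i), and $\gamma\le P$. The condition $R=0$ forces $1(K<z)\le\gamma_0\le1(K\le z)$.

Suppose (14) fails, so that $w_L(q_L)/|q_L|^2\to0$ along a sequence with $L\to\infty$. Since $w_L\to w$ uniformly, (3) forces $q_L\to0$. Passing to a subsequence, assume $q_L/|q_L|\to e$.

Choose $k^0$ with $|k^0_j|=\arccos(1-z/2d)$ and $k_j^0e_j\ge0$ for all $j$. Then $\omega(k^0)=z$, $\partial_1\omega(k^0)\ne0$, and $v:=e\cdot\nabla\omega(k^0)>0$. Near $k^0$ the Fermi surface is an analytic graph $k_1=\psi(k')$ over a small cube $B\subset\mathbb R^{d-1}$.

Let $I$ be the interval of those $t$ with $-\frac{2v}3\le t\,\partial_1\omega(k^0)\le-\frac v3$. If $B$ is small and $L$ is large, Taylor's formula gives
$$\min\{\xi_+(k+q_L),\xi_-(k)\}\ge\tfrac v4|q_L|\qquad\text{for }k'\in B,\quad k_1\in\psi(k')+|q_L|\,I .$$
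We obtain a contradiction if this set contains at least $c_zL^d|q_L|$ dual lattice points. This is clear if $L|q_L|\to\infty$. Otherwise we may assume that $L|q_L|$ converges to a positive limit. It then suffices to show that the numbers $\frac L{2\pi}\psi(2\pi n/L)$, for $n\in\mathbb Z^{d-1}$ with $2\pi n/L\in B$, become equidistributed modulo $1$.

The function $\psi$ is not affine. If it were, $\cos\psi(k')+\sum_{j\ge2}\cos k_j=d-z/2$ would hold identically, and comparing frequencies would give $(d,z)=(2,4)$. By analyticity, $\nabla\psi\notin\mathbb Q^{d-1}$ almost everywhere.

Now divide the range of $n$ into cubes of fixed side $M$. On each cube the phase is affine up to $O(M^2/L)$. So for every integer $j\ne0$, the upper limit of the modulus of the normalized $j$-th Weyl sum is at most
$$\frac1{|B|}\int_B\Big|M^{1-d}\sum_{n\in\{1,\dots,M\}^{d-1}}e^{2\pi ij\,n\cdot\nabla\psi(k')}\Big|\,dk'.$$
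This tends to $0$ as $M\to\infty$, by dominated convergence. Weyl's criterion completes the proof. ∎

**The exceptions.** Let $(d,z)=(2,4)$ with $L$ even, or let $d=1$ with $z$ an eigenvalue of $K$. Take $L$ large and $q=(2\pi/L,0,\dots)$. Then $\xi(k)$ and $\xi(k+q)$ never have strictly opposite signs on the dual lattice.

Occupy the orbitals $L^{-d/2}e^{ikx}(\cos t,e^{iqx}\sin t)$ with $t=\pi/4$, for all $k$ with $\xi(k)+\xi(k+q)<0$. This spiral has zero interaction energy and the same total energy as the ferromagnet. Decreasing $t$ in the orbital $k=0$ lowers the kinetic energy to first order, and raises the interaction only to second order. So the ferromagnet is not a minimizer for any finite $U$.

## 7. Proof of Proposition 4

We use two facts from [1, Theorem 2.2 and Appendix B].

* At $\mu_{\rm II}$ the restricted minimum is attained by the paramagnet of doping $1-n$, where $n=(4\pi-U)/\pi^2+O((4\pi-U)^2)$.
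* The density of states of $\varepsilon$ satisfies $N_0(4-z)=\frac1{4\pi}\big(1+\frac z8+O(z^2)\big)$ as $z\downarrow0$.

By particle–hole symmetry, consider the state $1(K<z)$ with both spins occupied and $2\rho(z)=n$. The two facts give $U=4\pi(1-\frac z8+O(z^2))$.

We use Overhauser's spiral trial state [11]. Fix $q$. Let $S$ be the set of $k$ for which exactly one of the orbitals $(k,\uparrow)$ and $(k+q,\downarrow)$ is occupied. Put $D(k)=|\varepsilon(k+q)-\varepsilon(k)|$ and $\alpha=1_S\min\{1/D,M\}$. For $k\in S$, rotate the occupied orbital towards the empty one by the angle $s\alpha(k)$.

The density is unchanged, and the off-diagonal entry of $\gamma_x$ has modulus $|\langle\sin s\alpha\cos s\alpha\rangle|$. So the energy density changes by at most
$$s^2\big(\langle\alpha^2D\rangle-U\langle\alpha\rangle^2\big)+O(s^4).$$
Since $\alpha^2D\le\alpha$, this is negative for large $M$ and small $s$, provided that $U\langle1_S/D\rangle>1$.

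Take $q=(q_1,q_1)$ with $\sin^2(q_1/2)=z/4$, and put $\Phi(t,k)=(1-t)\varepsilon(k)+t\varepsilon(k+q)$ for $0\le t\le1$. The function $\Phi(t,\cdot)$ is a translate of $r_t\varepsilon$, where $r_t=\sqrt{1-zt(1-t)}$. For small $z$,
$$(4-z)/r_t=4-z+2zt(1-t)+O(z^2)<4,$$
so $z-4$ is a regular value of $\Phi(t,\cdot)$ for every $t$.

We compute $\int_0^1\langle\delta(\Phi-z+4)\rangle\,dt$ in two ways by the coarea formula. Integrating first in $t$ gives $\langle1_S/D\rangle$. Here the part of the level surface on which $\partial_t\Phi=0$ has measure zero, because the two Fermi curves meet in finitely many points. Integrating first in $k$ then gives
$$\langle1_S/D\rangle=\int_0^1N_0\Big(\frac{4-z}{r_t}\Big)\frac{dt}{r_t}=\frac1{4\pi}\Big(1+\frac z8+\frac z{24}+O(z^2)\Big).$$
Thus $U\langle1_S/D\rangle=1+z/24+O(z^2)>1$ for small $z$. ∎
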